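\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\W{\mathcal W}

\begin{document}

\title[Time reversal and a Pieri-type formula for $SO(d)$]{Time reversal in a particle model with a wall\\ and\\ the Pieri-type formula for the orthogonal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defosseux introduced a system of interlaced particles with geometric jumps, blocking, pushing and a reflecting wall. She proved that each of its rows is a Markov chain, with a kernel coming from a Pieri-type formula for the orthogonal group. We give a short proof of this theorem. It uses one symmetry: reversing time exchanges the row which blocks and pushes with the row which is blocked and pushed. The symmetry is read off a product formula, and it covers even and odd rows at once.
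\end{abstract}
\maketitle

\section{Introduction}
In \cite{Def} M. Defosseux constructs a dynamics on the Gelfand-Tsetlin patterns of the orthogonal group and shows that each row is Markovian. Her proof writes down the kernel of two consecutive rows, checks an intertwining relation by means of four summation identities, separately for even and odd rows, and applies the criterion of Rogers and Pitman \cite{RP}. This method was used for geometric jumps without a wall by J. Warren and P. Windridge \cite{WW}, and it is the one followed for the symplectic variants of the model in \cite{DefSp,Kuan}. Our purpose is to prove the theorem of \cite{Def} without these summations. We show that the probability of a move of two consecutive rows is a product over neighbouring particles, with an evident symmetry under time reversal. The sum over the hidden row then becomes the total mass of a probability measure. One formula serves for both parities, and neither the two-row kernel nor the Rogers--Pitman criterion is needed.

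The idea of exchanging the roles of two interlaced rows by reversing time is due to Warren \cite[Sections 2 and 3]{Warren}. He obtains such a duality for Brownian particles from determinantal transition densities, and observes that it implies the intertwining; see \cite{AOW} for more general diffusions. Lemma \ref{reversal} below is a counterpart for geometric jumps with a wall. Because it keeps the intermediate positions of the particles, it requires no determinant. Proving a summation identity through a pair of forward and backward transition probabilities is also the principle of the bijectivisation of \cite{BP}.

Section \ref{patterns} fixes the notation for patterns and section \ref{model} describes the dynamics. In section \ref{kernels} we recall the kernels attached to the orthogonal group. The dimension formula and the Pieri-type formula quoted there are the only outside results we use, and they serve only to recognize the kernel that we find. The statements are in section \ref{results} and their proofs in section \ref{proofs}.

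\section{Gelfand-Tsetlin patterns}\label{patterns}
Let $\N=\{0,1,2,\dots\}$. If $y$ has $r$ coordinates and $x$ has $r$ or $r-1$, then $x\preceq y$ means $y_1\ge x_1\ge y_2\ge x_2\ge\cdots$. Absolute values of vectors are taken coordinatewise.

\begin{defn}
A pattern with $k$ rows is a sequence $(x^1,\dots,x^k)$ with $x^l\in\Z^{\lceil l/2\rceil}$ and $|x^1|\preceq\dots\preceq|x^k|$, in which only the last coordinates of the odd rows may be negative. We write $\W_{k+1}$ for the set of possible $k$th rows, and $s_k(\lambda)$ for the number of patterns with $x^k=\lambda$. The patterns and the rows without negative coordinates form the sets $GT_k^+$ and $\W_{k+1}^+$.
\end{defn}

For $y\in\W^+_{l+1}$ let $w_l(y)=2$ if $l$ is odd and the last coordinate of $y$ is nonzero, and $w_l(y)=1$ otherwise. Counting the choices of signs gives, for $\lambda\in\W_{k+1}$,
\begin{equation}\label{count}
s_k(\lambda)=\sum_{x\in GT_k^+:\ x^k=|\lambda|}\ \prod_{l<k}w_l(x^l).
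\end{equation}
In particular $s_k(\lambda)=s_k(|\lambda|)$ and $s_k(0)=1$.

\section{The particle model with geometric jumps}\label{model}
Fix $q\in(0,1)$ and put $p=1-q$. All variables denoted by $\xi$, with any decoration, are independent and satisfy $\P(\xi=m)=pq^m$ for $m\in\N$.

The process $X=(X^1,\dots,X^k)$ of \cite[Section 3]{Def} starts from $X(0)=0$. Its rows are updated in increasing order, with the convention $X^{l-1}_0=+\infty$. For $n\in\N$ and $1\le i\le\lfloor l/2\rfloor$, particle $i$ of row $l$ jumps first to the left and then to the right:
\begin{align*}
X^l_i(n+\tfrac12)&=\max\Big(X^{l-1}_i(n),\ \big(X^l_i(n)\wedge X^{l-1}_{i-1}(n+\tfrac12)\big)-\xi^l_i(n+\tfrac12)\Big),\\
X^l_i(n+1)&=\min\Big(X^{l-1}_{i-1}(n+\tfrac12),\ \big(X^l_i(n+\tfrac12)\vee X^{l-1}_i(n+1)\big)+\xi^l_i(n+1)\Big).
\end{align*}
An odd row $l=2i-1$ has one more particle, its \emph{wall particle}, which obeys
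\begin{align*}
X^l_i(n+\tfrac12)&=X^l_i(n)\wedge X^{l-1}_{i-1}(n+\tfrac12),\\
X^l_i(n+1)&=\min\Big(X^{l-1}_{i-1}(n+\tfrac12),\ \big|X^l_i(n+\tfrac12)+\xi^l_i(n+1)-\xi^l_i(n+\tfrac12)\big|\Big).
\end{align*}
The position of a wall particle at a half-integer time affects no other particle. We therefore record the move of row $l$ between times $t-1$ and $t$ as the triple
$$\Sigma^l(t)=\Big(X^l(t-1),\ \big(X^l_i(t-\tfrac12)\big)_{i\le\lfloor l/2\rfloor},\ X^l(t)\Big).$$

Let $R(x,\cdot)$ be the law of $|x+\xi'-\xi|$, for $x\in\N$. Since $\P(\xi'-\xi=m)=\frac{p}{1+q}q^{|m|}$ for $m\in\Z$,
\begin{equation}\label{R}
R(x,y)=\frac{p}{1+q}\sum_{m\in\Z:\ |m|=y}q^{|x-m|}=\frac{p\,w_1(y)}{2(1+q)}\big(q^{|x-y|}+q^{x+y}\big).
\end{equation}

\section{Markov kernels on the highest weights of the orthogonal group}\label{kernels}
Let $d\ge3$. For $\lambda\in\W_d$, the irreducible representation $V_\lambda$ of $SO(d)$ with highest weight $\lambda$ has dimension $s_{d-1}(\lambda)$, by the classical branching rule \cite{Knapp}. Let $\gamma_m=(m,0,\dots,0)$, and let $M_m(\lambda,\beta)$ be the multiplicity of $V_\beta$ in $V_\lambda\otimes V_{\gamma_m}$. The Pieri-type formula (\cite{Nak,DefOrb}, see also \cite{Okada}) is the following.
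\begin{itemize}
\item If $d=2r+1$, then $M_m(\lambda,\beta)$ counts the pairs $(z,\epsilon)\in\N^r\times\{0,1\}$ such that $z\preceq\lambda$, $z\preceq\beta$, $\epsilon\le z_r$ and $\sum_{i\le r}(\lambda_i+\beta_i-2z_i)+\epsilon=m$.
\item If $d=2r$, then $M_m(\lambda,\beta)$ counts the $z\in\N^{r-1}$ such that $z\preceq|\lambda|$, $z\preceq|\beta|$ and $\sum_{i<r}(\lambda_i+\beta_i-2z_i)+|\lambda_r-\beta_r|=m$.
\end{itemize}
As $V_{\gamma_m}$ is the space of homogeneous harmonic polynomials of degree $m$, the numbers $\nu(m)=\frac{p^{d-1}}{1+q}q^m\dim V_{\gamma_m}$ add up to $1$. The Markov kernel on $\W_d$ considered in \cite{Def} is
\begin{equation}\label{P}
\begin{split}
P_d(\lambda,\beta)&=\sum_{m\ge0}\nu(m)\,\frac{M_m(\lambda,\beta)\dim V_\beta}{\dim V_\lambda\,\dim V_{\gamma_m}}\\
&=\frac{s_{d-1}(\beta)}{s_{d-1}(\lambda)}\,\frac{p^{d-1}}{1+q}\sum_{m\ge0}q^mM_m(\lambda,\beta).
\end{split}
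\end{equation}

\begin{defn}
Let $k\ge1$. A \emph{step} of row $k$ from $y$ to $y'$ is a triple $\sigma=(y,z,y')$ with $y,y'\in\W^+_{k+1}$, $z\in\N^{\lfloor k/2\rfloor}$, $z\preceq y$ and $z\preceq y'$. Its \emph{reverse} is $\bar\sigma=(y',z,y)$ and its \emph{weight} is
$$F_k(\sigma)=\Big(\prod_{i\le\lfloor k/2\rfloor}p^2q^{y_i+y'_i-2z_i}\Big)\times
\begin{cases}\theta(z_r)&\text{if }k=2r,\\ R(y_r,y'_r)&\text{if }k=2r-1,\end{cases}$$
where $\theta(0)=\frac1{1+q}$ and $\theta(m)=1$ for $m\ge1$. A \emph{path} is a sequence of steps, each starting where the previous one ends.
\end{defn}

By (\ref{R}), $w_1(x)R(x,y)$ is symmetric in $x$ and $y$. Hence a step $\sigma$ from $y$ to $y'$ satisfies
\begin{equation}\label{rev}
w_k(y)F_k(\sigma)=w_k(y')F_k(\bar\sigma).
\end{equation}

\begin{lem}\label{explicit}
For $k\ge2$ and $y,y'\in\W^+_{k+1}$,
$$\sum_{\beta\in\W_{k+1}:\ |\beta|=y'}P_{k+1}(y,\beta)=\frac{s_k(y')}{s_k(y)}\sum_{z\preceq y,\,y'}F_k(y,z,y').$$
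\end{lem}
\begin{proof}
Insert the Pieri-type formula in (\ref{P}). If $k=2r$, then $\beta=y'$, and the sum of $q^\epsilon/(1+q)$ over the allowed values of $\epsilon$ is $\theta(z_r)$. If $k=2r-1$, the sum of $\frac p{1+q}q^{|y_r-\beta_r|}$ over $|\beta_r|=y'_r$ is $R(y_r,y'_r)$.
\end{proof}

\section{Results}\label{results}
The following is Theorem 7.1 of \cite{Def}.

\begin{theo}\label{main}
For every $k\ge1$, $(X^k(n))_{n\ge0}$ is a Markov chain on $\W^+_{k+1}$. Its kernel $R_k$ equals $R$ for $k=1$ and $P_{k+1}$ for even $k$. For $k=2r-1\ge3$,
$$R_k(x,y)=\begin{cases}P_{k+1}(x,y)+P_{k+1}(x,\tilde y)&\text{if }y_r\ne0,\\ P_{k+1}(x,y)&\text{if }y_r=0,\end{cases}$$
where $\tilde y=(y_1,\dots,y_{r-1},-y_r)$.
\end{theo}

We deduce it from a formula for the joint law of the history of the last row and the current pattern.

\begin{prop}\label{joint}
Almost surely, every row of $X$ moves by steps and $X(n)\in GT^+_k$ for all $n\in\N$. If $x\in GT_k^+$ and $(\sigma_1,\dots,\sigma_n)$ is a path of row $k$ from $0$ to $x^k$, then
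\begin{equation}\label{law}
\P\big(\Sigma^k(1)=\sigma_1,\dots,\Sigma^k(n)=\sigma_n,\ X(n)=x\big)=\prod_{l<k}w_l(x^l)\prod_{t=1}^nF_k(\sigma_t).
\end{equation}
\end{prop}

\section{Proofs}\label{proofs}
\subsection{Two consecutive rows}
Let $k\ge2$. Rows $k$ and $k-1$ have $k$ particles altogether, which we label from right to left: particle $i$ of row $k$ gets the label $2i-1$, and particle $i$ of row $k-1$ gets the label $2i$. Whatever the parity of $k$, the label $k$ belongs to the wall particle of the odd row, and the label $k-1$ to the last particle of the even row.

A move of the two rows is coded by the initial positions $a\in\N^k$, the intermediate positions $c\in\N^{k-1}$ and the final positions $b\in\N^k$. We set $c_0=+\infty$. The rows interlace at the start if and only if $a$ is nonincreasing, and likewise for $b$ at the end. A row makes a step if and only if each of its labels $j$ satisfies
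\begin{equation}\label{step}
c_j\le a_j\wedge b_j\quad(\text{if }j<k),\qquad a_j\vee b_j\le c_{j-2}\quad(\text{if }j\ge2).
\end{equation}

Let $J$ be the set of labels of one of the two rows. Suppose that $a$ is nonincreasing and that the other row makes a prescribed step. We say that the row $J$ is \emph{driven} by this step if its particles $j<k$ move according to
\begin{equation}\label{bulk}
c_j=\max\big(a_{j+1},\,(a_j\wedge c_{j-1})-\xi_j\big),\qquad
b_j=\min\big(c_{j-1},\,(c_j\vee b_{j+1})+\xi'_j\big),
\end{equation}
and, in case $k\in J$, its wall particle moves according to
\begin{equation}\label{wall}
b_k=\min\big(c_{k-1},\,|(a_k\wedge c_{k-1})+\xi'_k-\xi_k|\big).
\end{equation}
The rules of section \ref{model} say exactly that row $k$ is driven by row $k-1$. The definition also allows row $k-1$ to be driven by row $k$.

Call $(a,c,b)$ \emph{$J$-admissible} if $a$ and $b$ are nonincreasing and, for all $1\le j<k$,
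$$a_{j+1}\le c_j\le a_j\wedge b_j\quad\text{if }j\in J,\qquad
b_{j+1}\le c_j\le a_j\wedge b_j\quad\text{if }j\notin J.$$

\begin{lem}\label{support}
Given $a$ and the driving step, the possible outcomes are exactly the $J$-admissible ones. In each of them the driven row makes a step.
\end{lem}
\begin{proof}
For $j\in J$ with $j<k$, we have $a_{j+1}\le a_j\wedge c_{j-1}$ and $b_{j+1}\le c_{j-1}$, by the monotonicity of $a$ and by (\ref{step}) for the label $j+1$. So the possible outcomes are described by
\begin{equation}\label{range}
a_{j+1}\le c_j\le a_j\wedge c_{j-1},\qquad c_j\vee b_{j+1}\le b_j\le c_{j-1}\qquad(j\in J,\ j<k),
\end{equation}
together with $b_k\le c_{k-1}$ if $k\in J$. For $j\notin J$ with $j<k$, these inequalities and (\ref{step}) give $b_{j+1}\le c_j\le a_j\wedge b_j$. Thus every outcome is admissible.

Conversely, admissibility gives $c_{j+1}\le a_{j+1}\wedge b_{j+1}\le c_j$, so $c$ is nonincreasing. All the other inequalities describing the outcomes are part of the definition of admissibility. Finally, for $j\in J$ with $j\ge3$, we have $a_j\le a_{j-1}\le c_{j-2}$ and $b_j\le c_{j-1}\le c_{j-2}$. Hence the driven row satisfies (\ref{step}).
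\end{proof}

Let $\sigma$ be a step of one of the two rows and $\tau$ a step of the other. We denote by $D(\sigma\mid\tau)$ the probability that the row of $\sigma$, started at the initial point of $\sigma$ and driven by $\tau$, makes the step $\sigma$. We put $D(\sigma\mid\tau)=0$ if the initial points do not interlace.

\begin{lem}[Time reversal]\label{reversal}
For every step $\sigma$ of row $k$ and every step $\tau$ of row $k-1$,
$$\frac{D(\sigma\mid\tau)}{F_k(\sigma)}=\frac{D(\bar\tau\mid\bar\sigma)}{F_{k-1}(\bar\tau)}.$$
\end{lem}
\begin{proof}
Passing from the left side to the right side exchanges $a$ with $b$, and $J$ with its complement. This exchange preserves admissibility, so by Lemma \ref{support} the two sides vanish together. Put
$$g(m;s,t)=p^{-1_{\{s=m\}}}\,q^{-(t-m)^+},\qquad g(+\infty;s,t)=1.$$
We claim that for either choice of $J$ and every $J$-admissible $(a,c,b)$, the probability of the driven step divided by its weight equals
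\begin{equation}\label{ratio}
\frac1{\theta(c_{k-1})}\prod_{j<k,\ j\in J}g(c_j;a_{j+1},b_{j+1})\prod_{j<k,\ j\notin J}g(c_j;b_{j+1},a_{j+1}).
\end{equation}
This expression is invariant under the exchange, so the claim proves the lemma.

The driven particles move independently. A geometric jump truncated at $L$ has length $m\le L$ with probability $pq^m$, divided by $p$ if $m=L$. In (\ref{bulk}), the left jump has length $(a_j-c_j)-(a_j-c_{j-1})^+$, and it reaches its bound when $c_j=a_{j+1}$. The right jump has length $(b_j-c_j)-(b_{j+1}-c_j)^+$, and it reaches its bound when $b_j=c_{j-1}$. So the move of a particle $j\in J$ with $j<k$ has probability
\begin{equation}\label{pbulk}
p^2q^{a_j+b_j-2c_j}\ g(c_j;a_{j+1},b_{j+1})\ g(c_{j-1};b_j,a_j).
\end{equation}

Suppose that $k\in J$, and write $m=c_{k-1}$ and $e=a_k\wedge m$. The move (\ref{wall}) has probability $R(e,b_k)\,p^{-1_{\{b_k=m\}}}/\theta(m)$. This is clear if $b_k<m$. If $b_k=m\ge1$, it holds because $R(e,t)=q^{t-m}R(e,m)$ for $t\ge m$, by (\ref{R}). If $b_k=m=0$, it holds because $R(0,0)=p\,\theta(0)$. Since $b_k\le m$, formula (\ref{R}) also gives $R(e,b_k)=q^{-(a_k-m)^+}R(a_k,b_k)$. So the move of the wall particle has probability
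\begin{equation}\label{pwall}
R(a_k,b_k)\ g(c_{k-1};b_k,a_k)\,/\,\theta(c_{k-1}).
\end{equation}

Multiply these probabilities over $j\in J$. The factors $g$ make up the two products in (\ref{ratio}). The remaining factors give the weight of the driven step divided by $\theta(c_{k-1})$. Indeed, if $k\in J$ this divisor comes from (\ref{pwall}). If $k\notin J$ the driven row is the even one, and $\theta(c_{k-1})$ occurs in its weight but not in (\ref{pbulk}).
\end{proof}

\subsection{Proof of Proposition \ref{joint}}
We use induction on $k$. The first row is the Markov chain with kernel $R=F_1$, which settles the case $k=1$. Let $k\ge2$. The first $k-1$ rows form the model with $k-1$ rows, and row $k$ is driven by row $k-1$ with independent geometric variables. By Lemma \ref{support}, applied at each time, row $k$ moves by steps and stays interlaced with row $k-1$.

In the sums below, $(\tau_1,\dots,\tau_n)$ runs over the paths of row $k-1$ from $0$ to $x^{k-1}$. We apply in turn the induction hypothesis, the identity (\ref{rev}) with $w_{k-1}(0)=1$, and Lemma \ref{reversal}. The left side of (\ref{law}) is thus equal to
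\begin{align*}
&\prod_{l<k-1}w_l(x^l)\ \sum_{\tau}\prod_{t=1}^nF_{k-1}(\tau_t)\,D(\sigma_t\mid\tau_t)\\
&\qquad=\prod_{l<k}w_l(x^l)\ \sum_{\tau}\prod_{t=1}^nF_{k-1}(\bar\tau_t)\,D(\sigma_t\mid\tau_t)\\
&\qquad=\prod_{l<k}w_l(x^l)\ \prod_{t=1}^nF_k(\sigma_t)\ \sum_{\tau}\prod_{t=1}^nD(\bar\tau_t\mid\bar\sigma_t).
\end{align*}
Start row $k-1$ at $x^{k-1}\preceq x^k$, and drive it successively by $\bar\sigma_n,\dots,\bar\sigma_1$. By Lemma \ref{support} it moves by steps, so the last sum is the probability that it ends at $0$. By the same lemma it stays interlaced with row $k$, which ends at $0$. The sum is therefore equal to $1$.\qed

\subsection{Proof of Theorem \ref{main}}
Let $y^0=0$ and $y^1,\dots,y^n\in\W^+_{k+1}$. Sum (\ref{law}) over $x^1,\dots,x^{k-1}$, using (\ref{count}), and over the middle terms of the steps. Since $s_k(0)=1$, we obtain
$$\P\big(X^k(1)=y^1,\dots,X^k(n)=y^n\big)=\prod_{t=1}^n\Big(\frac{s_k(y^t)}{s_k(y^{t-1})}\sum_{z\preceq y^{t-1},\,y^t}F_k(y^{t-1},z,y^t)\Big).$$
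The $t$th factor is $R_k(y^{t-1},y^t)$, by Lemma \ref{explicit} if $k\ge2$, and because $s_1=1$ and $F_1=R$ if $k=1$. These are the finite-dimensional distributions of the Markov chain with kernel $R_k$ started at $0$.\qed

\end{document}
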